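\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\und}{\mathsf{?}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\mcA}{{\mathcal A}}
\newcommand{\mcB}{{\mathcal B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local Computation of Exact Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

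\begin{abstract}
Hassidim, Mansour and Vardi showed that if each of $n$ men lists a constant number of random women, and the women's preferences are arbitrary, then an \emph{almost} stable matching can be computed locally, in $O(\log n)$ time per query. We show that the \emph{man-optimal stable matching} itself can be computed locally in this setting. A query takes constant expected time, and $O(\log n)$ time and space with high probability. The algorithm is deterministic and correct on every input, so truthful reporting is a dominant strategy for the men.

The result extends to unbalanced markets, to many-to-one markets, and to markets in which both sides have arbitrary rankings and only the set of acceptable pairs is random. We also show that the $O(\log n)$ bound is optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a clearinghouse holds the preference lists of a very large number of doctors and hospitals, and that one doctor asks where she has been placed. The clearinghouse could run the Gale-Shapley algorithm on the whole market, but it would rather read only a few lists. It must also be consistent: if every doctor asks, the replies have to form a single matching. Procedures of this kind are called \emph{local computation algorithms} (LCAs) \cite{RTVX11}.

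In the worst case a stable matching cannot be computed in this way, since a change in one list can start a chain of rejections that crosses the entire market \cite{FKPS10}. Hassidim, Mansour and Vardi \cite{HMV16}, who introduced local computation mechanism design, therefore made two concessions. They assumed that the market is \emph{$k$-uniform}: the women's preferences are arbitrary, but each man lists $k$ random women, for a constant $k$. They also stopped the Gale-Shapley algorithm after a constant number of rounds and \emph{disqualified} the men who were still proposing. Their main theorem is an LCA with $O(\log n)$ time and space that leaves an $O(1/k)$ fraction of the men unmatched. The disqualified men may belong to blocking pairs, and a man may gain by misreporting his list. More rounds reduce the disqualified fraction to any positive constant, but removing it altogether can take logarithmically many rounds, and a neighborhood of logarithmic radius has polynomial size.

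In this paper we show that the second concession is unnecessary. Our contributions are the following.

\paragraph{Exact stable matching}
We give a deterministic LCA that returns each agent's partner in the man-optimal stable matching (Theorem~\ref{thm:main}). In a $k$-uniform market it uses $O(\log n)$ time and space with probability $1-n^{-\alpha}$, for any constant $\alpha$, and its expected time is constant. No one is disqualified and there are no blocking pairs. As in \cite{HMV16}, $k$ is a constant; our hidden constants depend on $k$ much more heavily than theirs.

\paragraph{More general markets}
The bounds need only that the men's lists are short, independent, and not concentrated on particular women or pairs of women. The men may have different distributions, each man may order his list in any way, the two sides may differ in size, and the women may have arbitrary capacities, as hospitals do.

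\paragraph{Truthfulness}
The mechanism of \cite{HMV16} is truthful only ex ante. Ours is truthful in dominant strategies for the men (Corollary~\ref{cor:truth}).

\paragraph{A matching lower bound}
For every $k\ge2$, an LCA for stable matching in $k$-uniform markets needs $\Omega(\log n)$ time if its time bound is to hold with probability $1-1/n$ (Theorem~\ref{thm:lower}).

\medskip
The algorithm simulates a constant number of rounds of proposals from \emph{both} sides and discards the pairs that are ruled out. It then solves exactly the part of the remaining market on which the query depends. The difficulty is to show that this part is small. The fraction of undecided pairs decays exponentially with the number of rounds, but the base of the exponent is close to $1$, while neighborhoods grow rapidly. A union bound over connected sets therefore fails. We instead count the paths along which uncertainty can reach the query. When such a path is read in the opposite direction it is essentially a rejection chain, which does not branch and which ends with constant probability at each step. This gives a contraction for arbitrary preferences, and the contraction makes the search subcritical.

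\subsection{Related Work}

\noindent{\em Local Computation Algorithms:}
LCAs were defined by Rubinfeld et al.\ \cite{RTVX11} and developed further by Alon et al.\ \cite{ARVX12}. The plan of deciding most of an instance in a few local rounds and then solving the small remaining pieces goes back to Beck \cite{Bec91}, and is used in \cite{RTVX11}. Biswas et al.\ \cite{BCM24} study LCAs on random inputs in general. Our analysis explores a block of constant depth and recurses only at the boundary points that still matter. Anand and Jerrum \cite{AJ22} use a similar subcritical recursion for perfect sampling.

\smallskip
\noindent{\em Distributed Stable Matching:}
Flor\'een et al.\ \cite{FKPS10} showed that truncating the Gale-Shapley algorithm gives an almost stable matching when all degrees are bounded. Ostrovsky and Rosenbaum \cite{OR15} obtained an $\eps$ fraction of blocking pairs in polylogarithmically many rounds for arbitrary degrees. Chang and Chatterjee \cite{CC26} recently reduced this to $O(\eps^{-4}\log(1/\eps))$ rounds, using shared randomness. These algorithms work on worst-case inputs, and all of them allow blocking pairs. Hirvonen and Ranjbaran \cite{HR24} give an exact and truthful distributed mechanism when one side has common preferences. We know of no earlier exact LCA for $k$-uniform markets with arbitrary women's preferences.

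\smallskip
\noindent{\em Additional Related Work:}
Earlier work on random markets is discussed at the start of Section~\ref{sec:stable}.

\subsection{Paper Organization}

Section~\ref{sec:model} describes the model. In Section~\ref{sec:stable} we state and prove the main theorem. Section~\ref{sec:truth} deals with incentives, Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:open} lists open questions.

\section{Our Model and Preliminaries}
\label{sec:model}

\subsection{Matching Markets}

A market has a set $M$ of $n$ men and a set $W$ of women, with $|W|$ at most polynomial in $n$. Man $m$ has an ordered list $L_m$ of at most $k$ distinct women, and has capacity $c_m=1$. Woman $w$ has a strict order $\succ_w$ on $M$ and an integer capacity $c_w\ge1$. The graph $G$ of the market has an edge $\{m,w\}$ whenever $w\in L_m$. The list of a woman consists of her neighbors in $G$, ordered by $\succ_w$. We write $f\succ_v e$ if $e$ and $f$ are edges at $v$ and $v$ prefers the other endpoint of $f$ to that of $e$.

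A \emph{matching} is a set $\mu$ of edges with at most $c_v$ edges at each agent $v$. Agent $v$ \emph{wants} an edge $e\ni v$ if $\mu$ has fewer than $c_v$ edges $f\succ_v e$. In particular, an edge of $\mu$ is wanted by both endpoints. An edge outside $\mu$ \emph{blocks} $\mu$ if both endpoints want it, and $\mu$ is \emph{stable} if no edge blocks it.

The Gale-Shapley algorithm repeatedly picks an unmatched man who has not exhausted his list. He proposes to the next woman $w$ on it, and she keeps the best $c_w$ proposals she has received. We use two classical facts.

\begin{theorem}[\cite{GS62}; see \cite{GI89}]
\label{thm:GS}
For every order of proposals, the Gale-Shapley algorithm returns the same stable matching $\mu^*$, in which every man is at least as well off as in any other stable matching. The algorithm can be implemented in linear time.
\end{theorem}

\begin{theorem}[\cite{DF81,Rot82}]
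\label{thm:DF}
In the mechanism that outputs $\mu^*$, no man can get a partner he prefers by misreporting his list, whatever the other agents report.
\end{theorem}

\subsection{Local Computation Algorithms}

A \emph{query} names an agent, and the reply is the set of that agent's partners. The algorithm accesses the market through \emph{probes}, each of which returns an agent's capacity or a specified entry of an agent's list. Nothing is precomputed or stored between queries. Space is measured in words of $O(\log n)$ bits, and time counts probes, word operations and dictionary operations.\footnote{A dictionary with polylogarithmically many keys can be implemented on a word RAM in linear space and constant time per operation \cite{PT14}. Our dictionaries are larger only on failure events, where an extra logarithmic factor affects none of our statements.}

We use the definition of \cite{HMV16}. An algorithm is a \emph{$(t(n),s(n),\delta(n))$-LCA} if its replies are always consistent with one feasible solution, and each query is answered in time $t(n)$ and space $s(n)$ with probability at least $1-\delta(n)$. Our algorithm is deterministic, so the probability is over the market alone.

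\section{Stable Matching}
\label{sec:stable}

\paragraph{Related work}
Immorlica and Mahdian \cite{IM05} showed that when the men's lists are short and random, few agents have more than one stable partner. Kojima and Pathak \cite{KP09} extended this to many-to-one markets. We borrow their observation that a rejection chain stops when it reaches a woman who has no proposals. Reducing the lists by proposals from both sides is classical \cite{GI89}, as is the description of stable matchings as fixed points \cite{Ada00,Fle03}. Arnosti \cite{Arn22} studies mean-field equations similar to those of Section~\ref{sec:tree}. Allman et al.\ \cite{AASY25} analyze message passing for stable matchings on trees, and derive local certificates that a partner is available. Aguiar and Hong \cite{AH26} use correlation decay on a Poisson tree to find the limiting size of a stable matching under random preferences. An LCA needs more than decay of correlations, because it must find the exact answer after reading a set that is small in \emph{size} and not only in radius.

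\begin{definition}
\label{def:spread}
Fix the women's orders and capacities arbitrarily, and draw the lists $L_m$ independently, $L_m$ from a distribution $D_m$ on lists of length at most $k$. For $\beta\ge1$, the market is \emph{$(k,\beta)$-spread} if for every man $m$ and all distinct women $w,w'$,
\[
\Pr[w\in L_m]\le\frac{\beta}{n}
\qquad\text{and}\qquad
\Pr[w,w'\in L_m]\le\frac{\beta}{n}\,\Pr[w'\in L_m].
\]
It is \emph{$k$-uniform} if $|W|=n$, all capacities are $1$, and each $D_m$ is uniform on lists of length $k$.
\end{definition}

A $k$-uniform market is $(k,k)$-spread. The two inequalities do not involve the order of $L_m$. They therefore hold, with constant $\beta$, if $|W|=\Omega(n)$ and each man has an arbitrary ranking of $W$, of which he reports a uniformly random $k$-subset. They also survive the deletion of a fixed set of pairs, so the women may find some men unacceptable.

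Throughout this section, constants depend only on $k$ and $\beta$ unless stated otherwise.

\begin{theorem}
\label{thm:main}
For all constants $k$ and $\beta$ there is a deterministic algorithm with the following properties.
\begin{enumerate}[noitemsep]
\item On every market, it answers every query according to the man-optimal stable matching $\mu^*$.
\item On $(k,\beta)$-spread markets, it is an $(O(\log n),O(\log n),n^{-\alpha})$-LCA for every constant $\alpha>0$, where the hidden constants also depend on $\alpha$.
\item On $(k,\beta)$-spread markets, the expected time of each query is $O(1)$.
\end{enumerate}
\end{theorem}

\emph{Note}: By a union bound, with high probability the $O(\log n)$ bounds hold for all queries at once. Also, a truncated run of the Gale-Shapley algorithm is the beginning of a complete run, and a matched woman never becomes unmatched. So $\mu^*$ leaves no more men unmatched than the mechanism of \cite{HMV16}, and their $O(1/k)$ bound carries over.

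\medskip
We first describe a global algorithm, \textsc{PrunedGS}, and then its local implementation, \textsc{LocalPGS}. Both use an even constant $R\ge2$, which is fixed in Lemma~\ref{lem:critical}. The value of $R$ affects only the running time.

\subsection{\textsc{PrunedGS}}

An \emph{arc} is a pair $(v,e)$, where $e$ is an edge at $v$. Its \emph{inputs} are the arcs $(u,f)$ with $f=\{v,u\}\succ_v e$. In round $t$ each arc has a \emph{status} $\sigma_t$, which records whether we know yet that $v$ wants $e$. Initially $\sigma_0(v,e)=\und$, and
\begin{equation}
\label{eq:status}
\sigma_{t+1}(v,e)=
\begin{cases}
\no & \text{if at least $c_v$ inputs have $\sigma_t=\yes$,}\\
\yes & \text{if fewer than $c_v$ inputs have $\sigma_t\ne\no$,}\\
\und & \text{otherwise.}
\end{cases}
\end{equation}
The first part of the next observation follows by induction on $t$, and the second is immediate from \eqref{eq:status}.

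\begin{obs}
\label{obs:status}
A status of $\yes$ or $\no$ never changes in later rounds. If an arc has $\sigma_{t+1}=\und$, then one of its inputs has $\sigma_t=\und$.
\end{obs}

An edge $e$ is \emph{dead} if $\sigma_{R+1}(v,e)=\no$ for one of its endpoints $v$, and \emph{alive} otherwise. Algorithm \textsc{PrunedGS} runs the Gale-Shapley algorithm on the graph $G'$ of alive edges.

\begin{lemma}
\label{lem:prune}
$G$ and $G'$ have the same stable matchings. Hence \textsc{PrunedGS} returns $\mu^*$.
\end{lemma}

\begin{proof}
We use the following fact twice.
\begin{quote}
$(*)$ Suppose there are $c_v$ edges $f\succ_v e$, each wanted by its other endpoint, and none of them blocks $\mu$. Then $v$ does not want $e$.
\end{quote}
This is clear if all of these edges are in $\mu$. If one of them is not, then $v$ does not want it, and so does not want the worse edge $e$.

Let $\mu$ be stable in $G$. We show by induction on $t$ that $v$ wants $e$ if $\sigma_t(v,e)=\yes$, and does not want $e$ if $\sigma_t(v,e)=\no$. The step for $\no$ is $(*)$. Suppose that $\sigma_{t+1}(v,e)=\yes$. Every edge $f=\{v,u\}$ of $\mu$ is wanted by $u$, so $\sigma_t(u,f)\ne\no$. Hence fewer than $c_v$ edges of $\mu$ are better than $e$ at $v$, as required. It follows that $\mu$ has no dead edge, and it is stable in $G'$.

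Conversely, let $\mu$ be stable in $G'$, and suppose that $\sigma_{R+1}(v,e)=\no$. Consider the $c_v$ best edges $f=\{v,u\}$ at $v$ with $\sigma_R(u,f)=\yes$. All of them are better than $e$. Each is alive, because $\sigma_{R+1}(u,f)=\yes$ and fewer than $c_v$ inputs of $(v,f)$ have $\sigma_R=\yes$. Each is wanted by $u$, because $\sigma_R(u,f)=\yes$ implies that fewer than $c_u$ alive edges are better than $f$ at $u$. By $(*)$, $v$ does not want $e$. So no dead edge blocks $\mu$.
\end{proof}

\subsection{\textsc{LocalPGS} - an LCA implementation of \textsc{PrunedGS}}

For an agent $x$, let $Z(x)$ be the smallest set of alive edges such that
\begin{itemize}[noitemsep]
\item every alive edge at $x$ is in $Z(x)$, and
\item if $e\in Z(x)$ and $f$ is an alive edge with $f\succ_v e$ for some $v$, then $f\in Z(x)$.
\end{itemize}
On query $x$, Algorithm \textsc{LocalPGS} finds $Z(x)$ by a graph search, runs the Gale-Shapley algorithm on the edges of $Z(x)$, and returns the partners of $x$.

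\begin{lemma}
\label{lem:correct}
On every market, \textsc{LocalPGS} returns the partners of $x$ in $\mu^*$.
\end{lemma}

\begin{proof}
In $G'$, the edges of $Z=Z(x)$ form a prefix of every agent's list. Run the Gale-Shapley algorithm on $G'$, making proposals only along $Z$ for as long as possible. This is a complete run on $Z$; let $\mu'$ be its result. Every man is now matched in $\mu'$ or has exhausted his edges in $Z$. A woman ranks her edges outside $Z$ below all her edges in $Z$. By induction, every later proposal lies outside $Z$ and displaces no edge of $\mu'$. By Theorem~\ref{thm:GS} and Lemma~\ref{lem:prune} the run ends with $\mu^*$, so $\mu^*\cap Z=\mu'$. Finally, $Z$ contains all alive edges at $x$.
\end{proof}

Let $\Gamma(x)$ be the set of agents within distance $R+2$ in $G$ of $x$ or of an endpoint of an edge of $Z(x)$. Let $\vol(x)$ be one more than the number of edges that touch $\Gamma(x)$.

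\begin{claim}
\label{claim:time}
On query $x$, \textsc{LocalPGS} uses $O(\vol(x))$ time and space.
\end{claim}

\begin{proof}
Given the round $t$ statuses at the neighbors of $v$, one scan of the list of $v$ gives the round $t+1$ statuses of all arcs $(v,e)$. We compute these tables recursively when they are needed, and store them until the query is answered. To find the alive edges at $v$ we need only agents within distance $R+2$ of $v$. So we scan only the lists of agents in $\Gamma(x)$, each $O(R)$ times. The search for $Z(x)$ keeps a pointer to the end of the current prefix of each list, and takes linear time. So does the final run of the Gale-Shapley algorithm.
\end{proof}

\begin{lemma}
\label{lem:vol}
For every integer $j\ge1$ there is a constant $C=C(k,\beta,j)$ such that in every $(k,\beta)$-spread market, for every agent $x$ and every integer $s\ge1$,
\[
\Pr[\vol(x)>Cs]\le(j+1)e^{-s}+\left(\frac{Cs^2}{n}\right)^{j}.
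\]
\end{lemma}

We prove Lemma~\ref{lem:vol} in the next subsection. It implies the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Lemma~\ref{lem:correct}. We always have $\vol(x)\le kn+1$, so we may assume that $n$ is large. Part 2 follows from Claim~\ref{claim:time} and Lemma~\ref{lem:vol}, with $j=\lceil\alpha\rceil+1$ and $s=\lceil(\alpha+1)\ln n\rceil$. For part 3, take $j=3$ and $s_0=\lceil2\ln n\rceil$. Then $\Pr[\vol(x)>Cs_0]=O(n^{-2})$, and
\[
\E[\vol(x)]\le C+C\sum_{s=1}^{s_0}\Pr[\vol(x)>Cs]+(kn+1)\Pr[\vol(x)>Cs_0]=O(1).\qedhere
\]
\end{proof}

\subsection{Bounding the number of agents examined}

We first show that in a random tree modelling the neighborhood of an agent, few paths carry uncertainty to the root. We deduce that a suitable search of the tree ends quickly, and then transfer the bound to the market. We may assume that $n\ge2\beta$, since otherwise Lemma~\ref{lem:vol} is trivial.

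\subsubsection{Undecided paths in a random tree}
\label{sec:tree}

To \emph{expand} a node labelled by a woman $w$, draw fresh independent lists $L'_m\sim D_m$ for all $m\in M$. For each $m$ with $w\in L'_m$, give the node a child labelled $(m,L'_m)$, and give this child one child for each woman of $L'_m$ other than $w$. Expanding all woman nodes, independently, produces a random tree in which labels may repeat.

We identify a node with the arc that it forms with the edge to its parent. Its inputs are the children that it prefers to its parent. Its status $\sigma_t$ is given by \eqref{eq:status}, and depends only on the first $t$ levels below it. A woman node has \emph{type} $(m,w)$ if its label is $w$ and its parent is the man $m$.

\begin{definition}
A \emph{$t$-critical path} from a node $y$ is a sequence $y=y_0,y_1,\ldots,y_t$ in which each $y_{i+1}$ is an input of $y_i$, and $\sigma_{t-i}(y_i)=\und$ for all $i$. We denote the number of these paths by $N_t(y)$.
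\end{definition}

The $t$-critical paths from $y$ are determined by the first $t$ levels below $y$. We have $N_0(y)=1$ and
\begin{equation}
\label{eq:N}
N_{t+1}(y)=\one\{\sigma_{t+1}(y)=\und\}\sum_{y'\text{ input of }y}N_t(y').
\end{equation}

\begin{lemma}
\label{lem:critical}
There is an even constant $R=O\big(e^{4\beta}(\beta+\log k)^2\big)$ such that $\E[N_R(y)]\le1/2$ for a woman node $y$ of any type.
\end{lemma}

The proof follows from Claims~\ref{claim:smooth}, \ref{claim:gap} and \ref{claim:contract}. It uses vectors indexed by $M\times W$, with the usual inner product and norms. Let $P(m,w)=\Pr[w\in L_m]$. Thus $\sum_mP(m,w)\le\beta$ for each $w$, and $\|P\|_1\le kn$. For a woman node $y$ of type $(m,w)$, define
\[
a^-_t(m,w)=\Pr[\sigma_t(y)=\yes],\qquad a^+_t(m,w)=\Pr[\sigma_t(y)\ne\no],\qquad g_t(m,w)=\E[N_t(y)].
\]
For the men, draw $L\sim D_m$, and if $w\in L$ let $y'$ be a node labelled $(m,L)$ whose parent is $w$. Define
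\begin{gather*}
p^-_t(m,w)=\Pr[w\in L,\ \sigma_t(y')=\yes],\qquad p^+_t(m,w)=\Pr[w\in L,\ \sigma_t(y')\ne\no],\\
h_t(m,w)=\E[\one\{w\in L\}N_t(y')].
\end{gather*}
By Observation~\ref{obs:status}, $a^-_t\le a^+_t$ and $p^-_t\le p^+_t\le P$. The lower vectors are nondecreasing in $t$, and the upper vectors are nonincreasing.

By \eqref{eq:N}, and since siblings have independent subtrees,
\begin{equation}
\label{eq:crude}
g_{t+1}(m,w)\le\sum_{m'}h_t(m',w),\qquad
h_{t+1}(m,w)\le\sum_{w'\ne w}\Pr[w,w'\in L_m]\,g_t(m,w').
\end{equation}
An undecided node has an undecided input, so \eqref{eq:crude} also holds with $a^+_t-a^-_t$ in place of $g_t$ and $p^+_t-p^-_t$ in place of $h_t$.

\begin{claim}
\label{claim:smooth}
Any nonnegative vectors $g_t,h_t$ that satisfy \eqref{eq:crude} also satisfy
\[
\ip{P}{g_{t+1}}\le\beta\|h_t\|_1,\quad
\|h_{t+2}\|_1\le k\beta\|h_t\|_1,\quad
\|g_{t+3}\|_\infty\le\frac{\beta^2}{n}\|h_t\|_1,\quad
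h_{t+1}\le k\|g_t\|_\infty P.
\]
\end{claim}

\begin{proof}
The first inequality follows from $\sum_mP(m,w)\le\beta$. Lists have length at most $k$, so $\sum_{w'\ne w}\Pr[w,w'\in L_m]\le kP(m,w)$. This gives the fourth inequality. It also gives $\|h_{t+2}\|_1\le k\ip{P}{g_{t+1}}$, and hence the second. For the third, Definition~\ref{def:spread} gives
\[
g_{t+3}(m,w)\le\sum_{m'}h_{t+2}(m',w)\le\frac\beta n\sum_{m',w'}P(m',w')g_{t+1}(m',w')\le\frac{\beta^2}{n}\|h_t\|_1.\qedhere
\]
\end{proof}

Next we write down the exact recursion for the statuses. Given a vector $0\le p\le P$ and a woman $w$, let $\xi_m$, for $m\in M$, be independent Bernoulli variables with means $p(m,w)$. Set $q=e^{-2\beta}$. Since $n\ge2\beta$,
\begin{equation}
\label{eq:q}
\Pr[\xi_m=0\text{ for all }m]\ge(1-\beta/n)^n\ge q.
\end{equation}
For $0\le p\le P$ and $0\le a\le1$, define
\[
\mcA[p](m,w)=\Pr\Big[\sum_{m'\succ_w m}\xi_{m'}<c_w\Big],\qquad
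\mcB[a](m,w)=\E\Big[\one\{w\in L_m\}\prod_{w'\succ_m w}\big(1-a(m,w')\big)\Big],
\]
where $w'\succ_m w$ means that $w'$ precedes $w$ in $L_m$. By \eqref{eq:status} and independence,
\begin{equation}
\label{eq:rec}
a^-_{t+1}=\mcA[p^+_t],\qquad a^+_{t+1}=\mcA[p^-_t],\qquad p^-_{t+1}=\mcB[a^+_t],\qquad p^+_{t+1}=\mcB[a^-_t].
\end{equation}

\begin{claim}
\label{claim:gap}
Let $\Delta_t=\|p^+_t-p^-_t\|_1$. Then $\Delta_t\le kn(1-q)^{\lfloor t/2\rfloor}$.
\end{claim}

\begin{proof}
We count the matched pairs once from each side. For each woman, $\min(c_w,\sum_m\xi_m)$ is the number of men $m$ with $\xi_m=1$ and $\sum_{m'\succ_wm}\xi_{m'}<c_w$. For each man, the sum over his list telescopes. Hence
\begin{align*}
F(p)&:=\ip{p}{\mcA[p]}=\sum_w\E\Big[\min\Big(c_w,\sum_m\xi_m\Big)\Big],\\
H(a)&:=\ip{\mcB[a]}{a}=\sum_m\E\Big[1-\prod_{w\in L_m}\big(1-a(m,w)\big)\Big].
\end{align*}
The function $H$ is nondecreasing. The partial derivative of $F$ with respect to $p(m,w)$ is $\Pr[\sum_{m'\ne m}\xi_{m'}<c_w]$, which is at least $q$ by \eqref{eq:q}. Using \eqref{eq:rec},
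\begin{align*}
q\Delta_t&\le F(p^+_t)-F(p^-_t)+H(a^+_{t+1})-H(a^-_{t+1})\\
&=\ip{p^+_t-p^+_{t+2}}{a^-_{t+1}}+\ip{p^-_{t+2}-p^-_t}{a^+_{t+1}}\ \le\ \Delta_t-\Delta_{t+2}.
\end{align*}
The last step holds because both differences are nonnegative and $a^\pm_{t+1}\le1$. Thus $\Delta_{t+2}\le(1-q)\Delta_t$, and $\Delta_1\le\Delta_0\le kn$.
\end{proof}

Applying Claim~\ref{claim:smooth} to the differences, we get for $t\ge3$
\[
a^+_t-a^-_t\le k\beta^2(1-q)^{\lfloor(t-3)/2\rfloor},\qquad
p^+_{t+1}-p^-_{t+1}\le k^2\beta^2(1-q)^{\lfloor(t-3)/2\rfloor}P.
\]
So $a^\pm_t$ have a common limit and $p^\pm_t$ have a common limit. From now on $a$ and $p$ denote these limits. They satisfy $a=\mcA[p]$ and $p=\mcB[a]$, and $q\le a\le1$ by \eqref{eq:q}. Set
\[
\eps=\frac{q}{2\beta(\beta+k^2)},
\]
and fix an odd $t_0=O(q^{-1}(\beta+\log k))$ such that $a^+_t-a^-_t\le\eps$ and $p^+_t-p^-_t\le\eps P$ for all $t\ge t_0$.

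The next claim is the central step. With the weights $a$ and $p$, the expected number of critical paths contracts.

\begin{claim}
\label{claim:contract}
For $t\ge t_0$, $\ \ip{h_{t+2}}{a}\le(1-q/2)\ip{h_t}{a}$.
\end{claim}

\begin{proof}
Consider a woman node $y$ of type $(m,w)$ and a man $m'\succ_wm$. Among the inputs of $y$ that come from men other than $m'$, let $J^-$ be the number with $\sigma_t=\yes$ and $J^+$ the number with $\sigma_t\ne\no$. These counts are independent of the child that comes from $m'$ and of its subtree. If that child exists and has $\sigma_t=\und$, then $\sigma_{t+1}(y)=\und$ exactly when $J^-\le c_w-1\le J^+$.

Let $\xi_{m''}$ be independent Bernoulli variables with means $p(m'',w)$, and let
\[
J_{m,m'}=\sum_{m''\succ_wm,\ m''\ne m'}\xi_{m''}.
\]
Since $p^-_t\le p\le p^+_t$, we can couple the variables so that $J^-\le J_{m,m'}\le J^+$. Moreover, $\Pr[J^-\ne J^+]\le\eps\beta$. By \eqref{eq:N},
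\begin{equation}
\label{eq:woman}
g_{t+1}(m,w)\le\sum_{m'\succ_wm}h_t(m',w)\big(\Pr[J_{m,m'}=c_w-1]+\eps\beta\big).
\end{equation}
Now fix $w$ and $m'$, and let $m$ range over the men ranked below $m'$. The events $\{\xi_m=1,\ J_{m,m'}=c_w-1\}$ are disjoint, since each says that $m$ is the $c_w$-th best man with $\xi=1$ when $m'$ is ignored. Each is contained in the event $\{\sum_{m''\succ_wm'}\xi_{m''}<c_w\}$, whose probability is $a(m',w)$. That event also contains the event that all the $\xi$'s vanish, which meets none of the others. By \eqref{eq:q},
\[
\sum_{m\prec_wm'}p(m,w)\Pr[J_{m,m'}=c_w-1]\le a(m',w)-q.
\]
Multiplying \eqref{eq:woman} by $p(m,w)$ and summing over $m$ and $w$ gives
\begin{equation}
\label{eq:step1}
\ip{p}{g_{t+1}}\le\ip{h_t}{a}-(q-\eps\beta^2)\|h_t\|_1.
\end{equation}

A man node with an undecided input is undecided exactly when none of its other inputs is $\yes$. Since $a^-_{t+1}\ge a-\eps$,
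\begin{equation}
\label{eq:man}
h_{t+2}(m,w)\le\E\Big[\one\{w\in L_m\}\sum_{w'\succ_mw}g_{t+1}(m,w')\Big(k\eps+\prod_{w''\succ_mw,\ w''\ne w'}\big(1-a(m,w'')\big)\Big)\Big].
\end{equation}
Fix the list $L_m$ and a woman $w'$ on it. Summing over the women $w$ who follow $w'$ in $L_m$, and telescoping,
\[
\sum_{w\prec_mw'}a(m,w)\prod_{w''\succ_mw,\ w''\ne w'}\big(1-a(m,w'')\big)\le\prod_{w''\succ_mw'}\big(1-a(m,w'')\big).
\]
Multiply \eqref{eq:man} by $a(m,w)$ and sum over $m$ and $w$. Using $\mcB[a]=p$ and Claim~\ref{claim:smooth}, we get
\begin{equation}
\label{eq:step2}
\ip{h_{t+2}}{a}\le\ip{p}{g_{t+1}}+k^2\eps\ip{P}{g_{t+1}}\le\ip{p}{g_{t+1}}+k^2\eps\beta\|h_t\|_1.
\end{equation}
By \eqref{eq:step1}, \eqref{eq:step2} and the choice of $\eps$, $\ip{h_{t+2}}{a}\le\ip{h_t}{a}-\frac q2\|h_t\|_1$. The claim follows because $a\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:critical}]
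Since $g_0=1$, Claim~\ref{claim:smooth} gives $\|h_1\|_1\le k^2n$, and then $\|h_{t_0}\|_1\le k^2n(k\beta)^{t_0/2}$. Since $q\le a\le1$, Claim~\ref{claim:contract} gives $\|h_{t_0+2i}\|_1\le q^{-1}(1-q/2)^i\|h_{t_0}\|_1$. By Claim~\ref{claim:smooth} again,
\[
\|g_{t_0+2i+3}\|_\infty\le\frac{k^2\beta^2}{q}\,(k\beta)^{t_0/2}\,(1-q/2)^i.
\]
This is at most $1/2$ for some $i=O(q^{-1}t_0(\beta+\log k))$. Take $R=t_0+2i+3$, which is even.
\end{proof}

\subsubsection{Searching the tree}

To \emph{process} a woman node $y$ that has a parent, expand $y$ and all woman nodes at depth less than $R$ below it. This reveals the first $R$ levels below $y$, which we call the \emph{block} of $y$. Then process the last node of every $R$-critical path from $y$. These are woman nodes, as $R$ is even, and they have not yet been expanded. To \emph{search} from a root labelled by a woman, expand the root and process each of its grandchildren.

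\begin{claim}
\label{claim:search}
There is a constant $C_1\ge1$ such that $b$ independent searches, from roots with arbitrary labels, make more than $C_1(b+s)$ expansions with probability at most $e^{-s}$.
\end{claim}

\begin{proof}
Let $B$ be the number of woman nodes in the block of $y$, including $y$, and let $N=N_R(y)\le B$. The number of grandchildren of a woman node is stochastically dominated by $k\cdot\Bin(n,\beta/n)$. So the moment generating function of $B$ is at most $\phi_{R/2}$, where $\phi_0(\theta)=e^\theta$ and $\phi_{i+1}(\theta)=\exp(\theta+\beta(\phi_i(\theta)^k-1))$. In particular, for each $\theta>0$ it is bounded independently of $n$ and of the type of $y$.

Choose a constant $\eta\in(0,1]$ with $\eta\E[B]\le1/4$ for all types. By Lemma~\ref{lem:critical}, $U=N+\eta B$ has $\E[U]\le3/4$. Also $U\le2B$, so $\E[U^2e^U]$ is bounded by a constant. For a small enough constant $\lambda\in(0,1]$,
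\[
\E[e^{\lambda U}]\le1+\tfrac34\lambda+\lambda^2\E[U^2e^U]\le e^\lambda.
\]
Let $S_i$ be the number of expansions in the first $i$ generations of blocks when $y$ is processed. We show by induction that $\E[e^{\lambda\eta S_i}]\le e^\lambda$ for all types. This holds for $S_0=0$. Given the block of $y$, the subtrees at depth $R$ are independent, and each has the law determined by its type. Therefore
\[
\E[e^{\lambda\eta S_{i+1}}]\le\E[e^{\lambda\eta B}e^{\lambda N}]\le e^\lambda.
\]
By monotone convergence, the same bound holds for the total number of expansions made in processing $y$. Hence the number $S$ of expansions in one search satisfies $\E[e^{\lambda\eta S}]\le\exp(\lambda\eta+\beta(e^{\lambda k}-1))$, which is a constant. The claim follows from Markov's inequality, applied to the product over the $b$ searches.
\end{proof}

\subsubsection{From the tree to the market}

We reveal the market gradually, starting from $x$. This exploration is used only in the analysis. It maintains a set $K$ of \emph{known} men, whose lists have been revealed, a set $Y$ of \emph{seen} women, and a set $X\subseteq Y$ of \emph{opened} women. Initially $X=\emptyset$. If $x$ is a man, then $K=\{x\}$ and $Y=L_x$. Otherwise $K=\emptyset$ and $Y=\{x\}$.

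To \emph{open} a woman $w\in Y\setminus X$, we add her to $X$, add all men who list her to $K$, and add the women on their lists to $Y$. At any time, given what has been revealed, the lists of the men $m\notin K$ are independent, and $L_m$ has the law $D_m$ conditioned on avoiding $X$.

We couple each opening of $w$ with a fresh expansion of a node labelled $w$. The opening is \emph{clean} if both of the following hold:
\begin{itemize}[noitemsep]
\item the newly known men and their lists are exactly the children in the expansion;
\item apart from $w$, these lists are disjoint from each other and from the previous set $Y$.
\end{itemize}

\begin{claim}
\label{claim:couple}
Suppose that $|K|,|Y|\le z$ before an opening, where $1\le z\le n/(2\beta)$. Given the past, the number of newly known men is dominated by $\Bin(n,2\beta/n)$, and there is a coupling under which the opening is unclean with probability at most $C_0z/n$, for a constant $C_0$.
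\end{claim}

\begin{proof}
A list drawn from $D_m$ meets $X$ with probability at most $z\beta/n\le1/2$. So each unknown man lists $w$ with conditional probability at most $2\beta/n$, independently of the others.

Draw the lists $L'_m\sim D_m$ of the expansion. For $m\notin K$, use $L'_m$ for the opening if it avoids $X$, and otherwise redraw it from the conditional law. The opening is clean unless one of the following happens.
\begin{enumerate}[noitemsep]
\item Some $m\in K$ has $w\in L'_m$. This has probability at most $z\beta/n$.
\item Some $L'_m$ contains $w$ and another woman of $Y$. This has probability at most $nz(\beta/n)^2$.
\item Some list is redrawn, and the new list contains $w$. This has probability at most $n(z\beta/n)(2\beta/n)$.
\item Two lists $L'_m,L'_{m'}$ both contain $w$ and some $w'\ne w$. This has probability at most
\[
\sum_{m}\sum_{w'\ne w}\Pr[w,w'\in L'_m]\cdot n(\beta/n)^2\le k\beta^3/n.
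\]
\end{enumerate}
The sum of these bounds is $O(z/n)$.
\end{proof}

To realize this coupling on a given market, sample the expansion from its conditional law given the outcome of the opening, using auxiliary randomness. The expansions then carry no information about the unrevealed lists.

The exploration proceeds in \emph{epochs}. The \emph{roots} of an epoch are the women who are in $Y\setminus X$ when it starts. The epoch carries out a search from each root, in some fixed order, and opens the corresponding woman at each expansion. As long as the openings are clean, the nodes of the resulting forest correspond to distinct agents, so this is well defined. At the first unclean opening the epoch is abandoned and a new one starts, keeping everything revealed so far. An epoch \emph{succeeds} if all of its searches finish with no unclean opening. After a successful epoch we make $R+3$ \emph{sweeps} and stop. A sweep opens all women who are in $Y\setminus X$ when it starts.

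\begin{claim}
\label{claim:cover}
After a successful epoch, every endpoint of an edge of $Z(x)$ is in $K\cup Y$. After the sweeps, $\vol(x)\le1+k|K|$.
\end{claim}

\begin{proof}
Let $e\in Z(x)$. Take a shortest sequence of alive edges $e_1,\ldots,e_\ell=e$ such that $x\in e_1$ and $e_{i+1}\succ_{v_i}e_i$ for some agents $v_1,\ldots,v_{\ell-1}$. By minimality, $v_1\ne x$ and $v_{i+1}\ne v_i$. So, with $v_0=x$ and $v_\ell$ the other endpoint of $e_\ell$, we have $e_i=\{v_{i-1},v_i\}$, and $v_0,\ldots,v_\ell$ is a non-backtracking walk. Put $\omega_i=(v_i,e_i)$, so that $\omega_{i+1}$ is an input of $\omega_i$. We claim that
\begin{equation}
\label{eq:undecided}
\sigma_t(\omega_i)=\und\qquad\text{for all }2\le i\le\ell-1\text{ and }t\le R.
\end{equation}
By Observation~\ref{obs:status} it suffices to consider $t=R$. The status is not $\no$, because $e_i$ is alive. Suppose that it is $\yes$. If $v_i$ is a man, then $\sigma_{R-1}(\omega_{i+1})=\no$. If $v_i$ is a woman, then $v_{i-1}$ is a man and $\sigma_{R+1}(\omega_{i-1})=\no$. In both cases an edge of the sequence is dead, a contradiction.

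It suffices to show that every woman among $v_0,\ldots,v_{\ell-1}$ has been opened, for then the whole walk lies in $K\cup Y$. Suppose not, and let $v_r$ be the first one who has not. The walk up to $v_r$ uses only revealed edges. Every woman seen before the successful epoch has been opened, so $v_r$ is a non-root node of one of that epoch's trees. All openings in the epoch were clean, so this tree meets the rest of the revealed graph only at its root. Let $v_d$ be the last visit to this root before $v_r$. As the walk does not backtrack, $v_d,\ldots,v_r$ is a downward path in the tree.

The grandchild $v_{d+2}$ is processed. Suppose that $v_i$ is processed, where $i\ge d+2$ and $i+R\le r$. Every agent at depth less than $R$ in the block of $v_i$ has the same neighbors in the tree as in $G$. So for $0\le u\le R$, the status $\sigma_{R-u}$ of the node $v_{i+u}$ in the tree equals $\sigma_{R-u}(\omega_{i+u})$. By \eqref{eq:undecided}, the path $v_i,\ldots,v_{i+R}$ is $R$-critical, and so $v_{i+R}$ is processed. By induction, $v_r$ lies at depth less than $R$ in the block of a processed node. She was therefore opened, a contradiction.

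For the second statement, note that the neighbors of a known man are seen and the neighbors of an opened woman are known. So after $i\ge1$ sweeps, $K\cup X$ contains every agent within distance $i-1$ of the set $K\cup Y$ at the end of the successful epoch. Finally, then, $\Gamma(x)\subseteq K\cup X$, and every edge that touches $\Gamma(x)$ belongs to a known man.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vol}]
Let $\kappa=4k\beta$, $C_2=1+C_1(\kappa+1)$, $T=\lceil C_2^{\,j+R+3}\rceil s$ and $z=\kappa(T+s)$. We may assume that $z\le n/(2\beta)$, since otherwise $Cs^2/n\ge1$ for a large enough $C$.

We halt the exploration early if it has made $T$ openings, or if for some $t$ the inequality
\begin{equation}
\label{eq:growth}
|K|\le4\beta t+s+1
\end{equation}
fails after $t$ openings. Since $|Y|\le k|K|+1$, inequality \eqref{eq:growth} implies $|K|,|Y|\le\kappa(t+s)\le z$. So Claim~\ref{claim:couple} applies to every opening that is made. Consider three bad events.

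\begin{enumerate}
\item \emph{Inequality \eqref{eq:growth} fails at some time.} If an opening reveals $Q$ new men, then given the past, $\E[e^Q]\le e^{2\beta(e-1)}\le e^{4\beta}$. Hence $\exp(|K|-1-4\beta t)$ is a nonnegative supermartingale that starts at a value of at most $1$. By the maximal inequality, this event has probability at most $e^{-s}$.

\item \emph{At least $j$ openings are unclean.} By Claim~\ref{claim:couple}, this has probability at most $\binom Tj(C_0z/n)^j\le(Cs^2/n)^j$ for a large enough $C$.

\item \emph{One of the first $j$ epochs makes more than $C_1(b+s)$ openings, where $b$ is its number of roots.} Given the state at the start of an epoch, its openings, including a final unclean one, correspond to an initial part of the expansions in $b$ independent searches. By Claim~\ref{claim:search}, this event has probability at most $je^{-s}$.
\end{enumerate}

Suppose that none of these events occurs. Then there are at most $j$ epochs. An epoch or sweep that starts after $t$ openings has $|Y\setminus X|\le\kappa(t+s)$ at its start, so it multiplies $t+s$ by at most $C_2$. Hence $t+s\le C_2^{\,j+R+3}s\le T$ throughout, and the exploration is not halted early. By Claim~\ref{claim:cover}, $\vol(x)\le1+kz\le Cs$.
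\end{proof}

\section{Truthfulness of \textsc{LocalPGS}}
\label{sec:truth}

Under truncation, a man may gain by omitting a woman who would reject him in the last round \cite{HMV16}. \textsc{LocalPGS} has no last round: by Lemma~\ref{lem:correct} its replies form $\mu^*$ for every profile of reports, however unlikely that profile is. Theorem~\ref{thm:DF} therefore applies.

\begin{corollary}
\label{cor:truth}
In the local mechanism \textsc{LocalPGS}, truthful reporting is a dominant strategy for every man.
\end{corollary}

The distributional assumption is needed only for the running time. We make no corresponding claim for the women, since no stable mechanism is truthful in dominant strategies for both sides \cite{Rot82}.

\section{A lower bound}
\label{sec:lower}

Rejection chains are the standard obstacle to computing a stable matching locally \cite{FKPS10}. We show that a chain of logarithmic length starts at a given man too often to be ignored.

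\begin{theorem}
\label{thm:lower}
Fix $k\ge2$ and a man $m_0$. For all large $n$ there are women's orders such that the following holds in the $k$-uniform market. Any algorithm, deterministic or randomized, whose replies always agree with a stable matching makes at least $\ell=\lfloor\ln n/(8k)\rfloor$ probes on query $m_0$ with probability at least $n^{-1/2}$.
\end{theorem}

\begin{proof}
A \emph{chain} consists of distinct men $m_0,\ldots,m_\ell$ and distinct women $w_0,\ldots,w_\ell$ such that:
\begin{enumerate}[noitemsep]
\item $w_i$ is first on the list of $m_i$ for $0\le i\le\ell$, and $w_{i-1}$ is second on it for $1\le i\le\ell$;
\item the women $w_0,\ldots,w_\ell$ appear nowhere else in the men's lists;
\item $m_i\succ_{w_{i-1}}m_{i-1}$ for $1\le i\le\ell$.
\end{enumerate}
Suppose that a chain exists. In every stable matching $m_\ell$ is matched to $w_\ell$, since she is his first choice and has no other neighbor. By downward induction each $m_i$ is matched to $w_i$. In particular, $m_0$ is matched to $w_0$.

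Now exchange the first two entries in the list of one man $m_i$, where $1\le i\le\ell$. No other list changes. Then $m_i$ and $w_{i-1}$ are each other's first choice, and are matched in every stable matching. If $i\ge2$, this forces $m_{i-1}$ to be matched to $w_{i-2}$, and so on. In the end $w_0$ is matched to $m_1$, so the reply to $m_0$ must change. Hence, for any fixed coin tosses, the algorithm must probe the list of each of $m_1,\ldots,m_\ell$.

It remains to bound the probability of a chain. Choose the women's orders independently and uniformly at random. There is at most one chain, because $m_0$ determines $w_0$, who determines $m_1$, and so on. There are $(1-o(1))n^{2\ell+1}$ choices for the agents other than $m_0$. For each choice, the lists of $m_0,\ldots,m_\ell$ are as required with probability at least $(1-o(1))n^{-(2\ell+1)}$. The other men avoid $w_0,\ldots,w_\ell$ with probability at least $(1-k(\ell+1)/n)^n\ge e^{-2k(\ell+1)}$, and condition 3 holds with probability $2^{-\ell}$. So for large $n$ a chain exists with probability at least
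\[
(1-o(1))\,e^{-2k(\ell+1)}2^{-\ell}\ge(1-o(1))\,e^{-2k}n^{-3/8}\ge n^{-1/2}.
\]
By averaging, the same bound holds for some fixed choice of the women's orders.
\end{proof}

Thus no LCA for stable matching in $k$-uniform markets has time $o(\log n)$ and $\delta(n)=1/n$, and the time bound in Theorem~\ref{thm:main} is optimal as a function of $n$.

\section{Open questions}
\label{sec:open}

\paragraph{Open question 1}
What is the right dependence on $k$? In $k$-uniform markets our proof takes $R$ exponential in $k$, and the algorithm reads neighborhoods of radius $R$. The approximate mechanism of \cite{HMV16} needs only radius $O(k^2)$. We do not know how much of this gap is inherent in exactness.

\paragraph{Open question 2}
Immorlica and Mahdian \cite{IM05} allow an arbitrary popularity distribution over the women, so a few women may appear on a constant fraction of the lists. Such markets are not spread. Can a man's partner in $\mu^*$ still be found in polylogarithmic time?

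\paragraph{Open question 3}
Claim~\ref{claim:gap} relies on counting the matched pairs from two sides. Is there an analogue of Theorem~\ref{thm:main} for stable roommates, or for markets with couples, on those instances that have a stable matching?

\begin{thebibliography}{AASY25}

\bibitem[AASY25]{AASY25}
M.~Allman, I.~Ashlagi, A.~Saberi, and S.~H. Yu.
From signaling to interviews in random matching markets.
arXiv:2501.14159, 2025.

\bibitem[Ada00]{Ada00}
H.~Adachi.
On a characterization of stable matchings.
\emph{Economics Letters}, 68, 2000.

\bibitem[AH26]{AH26}
V.~H. Aguiar and D.~Hong.
The attention cost of stable matching.
arXiv:2609.09693, 2026.

\bibitem[AJ22]{AJ22}
K.~Anand and M.~Jerrum.
Perfect sampling in infinite spin systems via strong spatial mixing.
\emph{SIAM Journal on Computing}, 51, 2022.

\bibitem[Arn22]{Arn22}
N.~Arnosti.
A continuum model of stable matching with finite capacities.
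In \emph{Proc.\ EC}, 2022.

\bibitem[ARVX12]{ARVX12}
N.~Alon, R.~Rubinfeld, S.~Vardi, and N.~Xie.
Space-efficient local computation algorithms.
In \emph{Proc.\ SODA}, 2012.

\bibitem[BCM$^+$24]{BCM24}
A.~S. Biswas, R.~Cao, C.~Marcussen, E.~Pyne, R.~Rubinfeld, A.~Shapira, and S.~Tauber.
Beyond worst case local computation algorithms.
arXiv:2403.00129, 2024.

\bibitem[Bec91]{Bec91}
J.~Beck.
An algorithmic approach to the Lov\'asz local lemma.~I.
\emph{Random Structures and Algorithms}, 2, 1991.

\bibitem[CC26]{CC26}
Y.-J. Chang and K.~Chatterjee.
A few shared random bits suffice for constant-round almost stable matching.
arXiv:2608.24102, 2026.

\bibitem[DF81]{DF81}
L.~E. Dubins and D.~A. Freedman.
Machiavelli and the Gale-Shapley algorithm.
\emph{American Mathematical Monthly}, 88, 1981.

\bibitem[FKPS10]{FKPS10}
P.~Flor\'een, P.~Kaski, V.~Polishchuk, and J.~Suomela.
Almost stable matchings by truncating the Gale-Shapley algorithm.
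\emph{Algorithmica}, 58, 2010.

\bibitem[Fle03]{Fle03}
T.~Fleiner.
A fixed-point approach to stable matchings and some applications.
\emph{Mathematics of Operations Research}, 28, 2003.

\bibitem[GI89]{GI89}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
MIT Press, 1989.

\bibitem[GS62]{GS62}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69, 1962.

\bibitem[HMV16]{HMV16}
A.~Hassidim, Y.~Mansour, and S.~Vardi.
Local computation mechanism design.
\emph{ACM Transactions on Economics and Computation}, 4(4), 2016. We refer to the version arXiv:1311.3939.

\bibitem[HR24]{HR24}
J.~Hirvonen and S.~Ranjbaran.
Fast, fair and truthful distributed stable matching for common preferences.
In \emph{Proc.\ OPODIS}, 2024.

\bibitem[IM05]{IM05}
N.~Immorlica and M.~Mahdian.
Marriage, honesty, and stability.
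In \emph{Proc.\ SODA}, 2005.

\bibitem[KP09]{KP09}
F.~Kojima and P.~A. Pathak.
Incentives and stability in large two-sided matching markets.
\emph{American Economic Review}, 99, 2009.

\bibitem[OR15]{OR15}
R.~Ostrovsky and W.~Rosenbaum.
Fast distributed almost stable matchings.
In \emph{Proc.\ PODC}, 2015.

\bibitem[PT14]{PT14}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search.
In \emph{Proc.\ FOCS}, 2014.

\bibitem[Rot82]{Rot82}
A.~E. Roth.
The economics of matching: stability and incentives.
\emph{Mathematics of Operations Research}, 7, 1982.

\bibitem[RTVX11]{RTVX11}
R.~Rubinfeld, G.~Tamir, S.~Vardi, and N.~Xie.
Fast local computation algorithms.
In \emph{Proc.\ ICS}, 2011.

\end{thebibliography}

\end{document}
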